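\documentclass[reqno,a4paper,12pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{known}{Theorem}
\renewcommand{\theknown}{\Alph{known}}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\La}{\Lambda}
\newcommand{\la}{\lambda}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Optimal bounds for exponential frames}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $0<c\leq C$. We prove that every set $S\subset\R$ of finite measure admits an
exponential frame with bounds $c|S|$ and $C|S|$ if and only if
$\sqrt C-\sqrt c\geq2$. We also determine how large the lower bound can be when the
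density of the frequencies is restricted.
\end{abstract}

\maketitle

\section{Introduction}

This note takes up the paper [NOU2] of Nitzan, Olevskii and Ulanovskii. Using the
solution of the Kadison--Singer problem in [MSS], they showed that every set
$S\subset\R$ of finite measure $|S|$, bounded or not, carries an exponential frame
with bounds $c|S|$ and $C|S|$, where $c$ and $C$ are absolute constants. Here we find
all pairs $(c,C)$ for which their theorem is true.

For a discrete (that is, locally finite) set $\La\subset\R$ we write
$$
E(\La):=\{e_\la\}_{\la\in\La},\qquad e_\la(t):=e^{2\pi i\la t}.
$$
This system is a frame in $L^2(S)$ with bounds $A,B>0$ if
$$
A\|F\|^2\leq\sum_{\la\in\La}|\langle F,e_\la\rangle|^2\leq B\|F\|^2
\qquad\forall F\in L^2(S).
$$
The factor $2\pi$, which is absent in [NOU2], only rescales $\La$. The lower and upper
uniform densities $D^-(\La)$ and $D^+(\La)$ are the limits, as $L\to\infty$, of the
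infimum and the supremum of $\#(\La\cap\Omega)/L$ over intervals $\Omega$ of length
$L$. By Landau's theorem [L], every frame satisfies $D^-(\La)\geq|S|$.

The theorem of [NOU2] has been strengthened in two directions. Bownik [Bo] constructed
nearly tight frames with separated frequencies. Their bounds are $(1\pm\epsilon)a|S|$,
where $a$ is of order $\epsilon^{-2}$. Bownik and van Velthoven [BV1], continuing
[NOU1], constructed for compact $S$ frames of density at most $d|S|$, whose bounds are
of order $(d-1)^2|S|$ and $(d-1)^{-4}|S|$ as $d\downarrow1$. In [BV2] they obtained
frames of density at most $d|S|$, with controlled bounds, for all sets of finite
measure. On the other hand, some sets have no Riesz basis of exponentials [KNO], and no
frame of density exactly $|S|$ [EV]. These results leave the best constants undetermined.
Our main result is the following.

\begin{theorem}\label{T1}
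Let $0<c\leq C$. The following are equivalent:

{\rm(i)} for every set $S\subset\R$ of finite positive measure there is a discrete set
$\La\subset\R$ such that $E(\La)$ is a frame in $L^2(S)$ with bounds $c|S|$ and $C|S|$;

{\rm(ii)} $\sqrt C-\sqrt c\geq2$.
\end{theorem}

The necessity of (ii) is a consequence of a strengthening of Landau's inequality,
valid for suitably chosen sets.

\begin{theorem}\label{T2}
Let $0<c\leq C$ and $\epsilon>0$. There is a finite union of bounded intervals $S$ such
that every frame $E(\La)$ in $L^2(S)$ with bounds $c|S|$ and $C|S|$ satisfies
$$
\sqrt c+1-\epsilon\leq\sqrt{D^-(\La)/|S|}\leq\sqrt{D^+(\La)/|S|}\leq\sqrt C-1+\epsilon.
$$
\end{theorem}

Our third result shows that the first of these inequalities is sharp at every density.

\begin{theorem}\label{T3}
Let $C>4$ and $1<d<C$. For every set $S\subset\R$ of finite positive measure there is
a discrete set $\La$ with $D^+(\La)\leq d|S|$ such that $E(\La)$ is a frame in $L^2(S)$
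with bounds
$$
\Big(1-\frac2{\sqrt C}\Big)^2(\sqrt d-1)^2|S|\qquad\text{and}\qquad C|S|.
$$
\end{theorem}

\begin{remark}
By Theorem \ref{T1}, every $S$ has a frame with bounds $|S|$ and $9|S|$. The nearly
tight bounds $(1\pm\epsilon)a|S|$ can be achieved for all $S$ exactly when
$a\geq2(1+\sqrt{1-\epsilon^2})/\epsilon^2$. The extremal pairs in (ii) are
$c=(\sqrt d-1)^2$, $C=(\sqrt d+1)^2$, $d>1$. They are the edges of the
Marchenko--Pastur law [MP], and also the bounds obtained in [BSS] for finite systems of
vectors when weights are allowed. Our frames have no weights and no repeated frequencies.
\end{remark}

\begin{remark}
Fix $d>1$, and consider the pairs $(c,C)$ for which (i) holds with the additional
requirement $D^+(\La)\leq d|S|$. By Theorems \ref{T2} and \ref{T3}, the supremum of the
possible values of $c$ is $(\sqrt d-1)^2$. In particular, the order $(d-1)^2$ in [BV1]
cannot be improved. The upper constant, however, need not grow as $d\downarrow1$: any
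$C>4$ is possible, and no $C\leq4$ is.
\end{remark}

\begin{remark}
Two refinements are not proved here. We do not know whether the extremal bounds
$(\sqrt d\pm1)^2|S|$ can always be combined with density $d|S|$. Nor do we know whether
the set $\La$ in Theorem \ref{T1} can always be taken separated, as it is in [Bo].
\end{remark}

\section{Well-invertible Fourier submatrices}

A polynomial with real coefficients is called stable if it does not vanish when all its
variables lie in the open upper half-plane. Differentiating a stable polynomial, or
giving a real value to one of its variables, produces a stable polynomial or zero. We
shall use two known results. The first one is due to Br\"and\'en [Br, Theorem 5.6].

\begin{known}\label{A}
Let $Q$ be stable and of degree at most one in each variable. Then
$Q\,\partial_i\partial_jQ\leq\partial_iQ\,\partial_jQ$ at every real point, for all $i,j$.
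\end{known}

The second one is [MSS, Theorem 5.1], in the form stated in [Bo, Section 2]. It is
needed only for Theorem \ref{T3}.

\begin{known}\label{B}
Let $A_1,\dots,A_l$ be positive semidefinite matrices with $\sum A_k\leq I$ and
$\tr A_k\leq\rho$. Then all zeros of the polynomial
$$
\mu(x):=\prod_k(1-\partial_{y_k})\det\Big(xI+\sum_k y_kA_k\Big)\Big|_{y=0}
$$
are real and do not exceed $(1+\sqrt\rho)^2$.
\end{known}

Let $v_j\in\C^n$, $u_j\in\C^{n'}$, and put $V_j=v_jv_j^*$, $U_j=u_ju_j^*$,
$j=1,\dots,m$. Fix $\alpha,\beta>0$ and $0<p<1$. Let $\xi_j$ be independent random
variables, equal to $1$ with probability $p$ and to $0$ otherwise. Set
$\eta_j:=\xi_j-p$, $\sigma^2:=p(1-p)$, and
$$
H(s,z,w):=\det\Big(s\alpha I+\sum_j z_jV_j\Big)\det\Big(s\beta I+\sum_j w_jU_j\Big).
$$
This polynomial has degree at most one in each $z_j$ and $w_j$. It is stable, since a
matrix with positive definite imaginary part is invertible. We consider the polynomials
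$$
q_\xi(s):=H(s,-\eta,\eta),\qquad q_W:=\E(q_\xi\mid\xi_j,\ j\in W),\qquad q:=\E q_\xi,
$$
where $W\subset\{1,\dots,m\}$. All of them have leading term
$\alpha^n\beta^{n'}s^{n+n'}$. By Taylor's formula,
\begin{equation}\label{taylor}
H(s,z-\eta,w+\eta)=\prod_j(1-\eta_j\partial_{z_j})(1+\eta_j\partial_{w_j})H(s,z,w).
\end{equation}
The expectation of this polynomial is
\begin{equation}\label{P}
P:=\prod_j(1-\sigma^2\partial_{z_j}\partial_{w_j})H,\qquad\text{and}\qquad q(s)=P(s,0,0).
\end{equation}

Call a polynomial in $s$ \emph{good} if it has no zeros in $[1,\infty)$. Clearly,
$q_\xi$ is good if and only if
\begin{equation}\label{good}
\sum_j\eta_jV_j<\alpha I\qquad\text{and}\qquad\sum_j\eta_jU_j>-\beta I.
\end{equation}
Put $X_W:=q_W(1)$ if $q_W$ is good, and $X_W:=0$ otherwise. Thus $X_W\geq0$, and
$X_W>0$ exactly when $q_W$ is good.

The next lemma is a version of the method of interlacing families [MSS]. The product
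of two determinants was used in this way by Kyng, Luh and Song [KLS].

\begin{lemma}\label{L1}
The polynomial $P$ is stable. If $W\subset W'$, then
$$
X_W\leq\E(X_{W'}\mid\xi_j,\ j\in W).
$$
In particular, if $q_W$ is good for some values of $\xi_j$, $j\in W$, then the remaining
$\xi_j$ can be chosen so that \eqref{good} holds.
\end{lemma}

\begin{proof}
Let $Q$ be stable and of degree at most one in $z_j$ and in $w_j$, and let
$0\leq r\leq1$. Displaying only these two variables, we have
$$
rQ(z_j-1,w_j+1)+(1-r)Q(z_j,w_j)=(Q-\partial_eQ)(z_j,w_j+1),
$$
where $\partial_e:=r\partial_{z_j}+(1-r)\partial_{w_j}$ is the derivative along a vector
$e$ with nonnegative coordinates. If all coordinates of $x$ lie in the upper half-plane,
then all zeros of $t\mapsto Q(x+te)$ lie in the open lower half-plane. So
$\partial_eQ(x)/Q(x)$ is zero or non-real, and $Q-\partial_eQ$ is stable.

Hence the expectation of \eqref{taylor} is stable. It remains so if we keep
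$\eta_j=\xi_j-p$ but give the events $\xi_j=1$ arbitrary probabilities $r_j\in[0,1]$.
Setting $z=w=0$, we see that all the corresponding averages of $q_\xi$ have only real
zeros.

It suffices to prove the inequality when $W'=W\cup\{j\}$ and $q_W$ is good. Write
$q_W=pq_1+(1-p)q_0$, where $q_0,q_1$ are the two possible values of $q_{W'}$. Suppose
that $q_i(1)>0$. The polynomials $(1-t)q_W+tq_i$, $0\leq t\leq1$, have real zeros and the
same leading term, and do not vanish at $1$. By continuity, their largest zero stays
below $1$, so $q_i$ is good. Thus $X_{W'}\geq q_{W'}(1)$ for both values of $\xi_j$, and
the inequality follows. For the last assertion take $W'=\{1,\dots,m\}$.
\end{proof}

In the next two lemmas we take a set $\mathcal I$ of $n$ integers, distinct modulo $m$,
and
\begin{equation}\label{fourier}
u_j=v_j=n^{-1/2}\big(e^{2\pi ijr/m}\big)_{r\in\mathcal I},\quad j\in\Z/m\Z,
\qquad h:=\frac nm,\qquad \alpha\beta\geq\frac{4\sigma^2}{h}.
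\end{equation}
Here $\sum V_j=h^{-1}I$. Put $H_0:=H(0,\cdot,\cdot)$, $P_0:=P(0,\cdot,\cdot)$ and
$x:=(\alpha h\one,\beta h\one)\in\R^{2m}$, where $\one=(1,\dots,1)$. Then $P_0$ is stable
and $q(s)=P_0(sx)$.

For $\alpha=\beta$, the following lemma gives
$\|\sum\eta_jV_j\|<2\|\sum\sigma^2V_j^2\|^{1/2}$ for some $\xi$. For arbitrary vectors
such an estimate is known with the constant $4$ [KLS] and $3$ [XXZ], see also [BCMS], and
no constant below $2$ is possible [AS, Appendix C]. The symmetry of the Fourier matrix
allows us to replace the barrier method by Euler's identity.

\begin{lemma}\label{L2}
Assume \eqref{fourier}. Then $q$ is good, and for every $j$
$$
\partial_{z_j}P_0(x)\leq\frac2\alpha P_0(x),\qquad
\partial_{w_j}P_0(x)\leq\frac2\beta P_0(x).
$$
\end{lemma}

\begin{proof}
The polynomial $H_0$ is homogeneous of degree $n$ in $z$, and also in $w$. Expand the
product in \eqref{P}. A term containing $k$ factors $-\sigma^2\partial_{z_j}\partial_{w_j}$
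has degree $n-k$ in each group of variables. Since $\partial_{z_j}^2H_0=0$, Euler's
identity gives
\begin{equation}\label{euler}
\sum_jz_j\partial_{z_j}P_0=\sum_jw_j\partial_{w_j}P_0
=nP_0+\sigma^2\sum_j\partial_{z_j}\partial_{w_j}P_0.
\end{equation}

There is a diagonal unitary matrix which takes each $v_j$ to $v_{j+1}$. So $P_0$ is
invariant under the simultaneous cyclic shift of $z$ and $w$. Let $s_0$ be the largest
zero of $q$. For $s>\max(s_0,0)$, the quantities
$$
a:=\partial_{z_j}P_0(sx)/P_0(sx),\qquad b:=\partial_{w_j}P_0(sx)/P_0(sx)
$$
therefore do not depend on $j$. Divide \eqref{euler} by $nP_0$ and apply
Theorem~\ref{A}. We get
$$
y(s):=s\alpha a=s\beta b\leq1+\frac{\sigma^2}{h}ab\leq1+\frac{y(s)^2}{4s^2}.
$$
It follows that $y(s)\ne2$ when $s>\max(s_0,1)$. On the other hand,
$y(s)=sq'(s)/(2nq(s))$. This tends to $1$ as $s\to\infty$, and if $s_0\geq1$, it tends to
$+\infty$ as $s\downarrow s_0$. By continuity, $s_0<1$ and $y(1)\leq2$.
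\end{proof}

We also need an estimate for $X_W$ which is independent of $n$ and $m$.

\begin{lemma}\label{L3}
Assume \eqref{fourier} and put $\kappa:=(1+2/\alpha)(1+2/\beta)$. Then
$$
X_W\leq q(1)\exp\Big(\kappa\sum_{j\in W}|\eta_j|\Big).
$$
\end{lemma}

\begin{proof}
We claim that every partial derivative $Q\not\equiv0$ of $P_0$, of any order, satisfies
$Q(sx)>0$ for $s\geq1$. This holds for large $s$: the top homogeneous part of $Q$ is the
corresponding derivative of $H_0$, which has nonnegative coefficients by the
Cauchy--Binet formula. The claim is true for $P_0$ by Lemma \ref{L2}. Suppose it is true
for $Q$, and $\partial_iQ\not\equiv0$. By Theorem \ref{A}, the ratio
$\partial_iQ(sx)/Q(sx)$ is nonincreasing on $[1,\infty)$. Being positive for large $s$,
it is positive there. This proves the claim.

Theorem \ref{A} now gives $\partial_i\partial_jQ/\partial_jQ\leq\partial_iQ/Q$ at $x$,
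whenever $\partial_jQ\not\equiv0$. By induction, $\partial_iQ/Q\leq\partial_iP_0/P_0$ at
$x$. So, by Lemma \ref{L2}, a derivative $Q$ of order $k$ in $z$ and of order $l$ in $w$
satisfies
\begin{equation}\label{deriv}
0\leq Q(x)\leq(2/\alpha)^k(2/\beta)^lq(1).
\end{equation}

On polynomials of degree at most one in each variable, the inverse of
$1-\sigma^2\partial_{z_j}\partial_{w_j}$ is $1+\sigma^2\partial_{z_j}\partial_{w_j}$.
Hence \eqref{taylor} and \eqref{P} yield
$$
q_W(1)=\prod_{j\in W}\big(1-\eta_j\partial_{z_j}+\eta_j\partial_{w_j}
+(\sigma^2-\eta_j^2)\partial_{z_j}\partial_{w_j}\big)P_0(x).
$$
Since $|\sigma^2-\eta_j^2|=|1-2p|\,|\eta_j|\leq|\eta_j|$, we obtain from \eqref{deriv}
that $|q_W(1)|\leq q(1)\prod_{j\in W}(1+\kappa|\eta_j|)$.
\end{proof}

Another choice of the vectors $v_j$ makes the first determinant count the selected
indices.

\begin{lemma}\label{L4}
Let $\{u_j\}$ be a countable family in a Hilbert space with $\sum u_ju_j^*=I$. Suppose the
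indices are split into finite blocks $B_1,B_2,\dots$ with
$\sum_{j\in B_k}\|u_j\|^2\leq\rho$. If $\alpha\beta>\sigma^2(1+\sqrt\rho)^2$, then there is
a set of indices $J$ such that
$$
\sum_{j\in J}u_ju_j^*\geq(p-\beta)I,\qquad\#(J\cap B_k)\leq p\,\#B_k+\alpha\quad\forall k.
$$
\end{lemma}

\begin{proof}
First keep only the blocks $B_1,\dots,B_l$, and work in the span of their vectors. For
$j\in B_k$ let $v_j$ be the $k$-th coordinate vector of $\C^l$. The first determinant in
$H$ is then $\prod_k(s\alpha+\sum_{j\in B_k}z_j)$, and for $s>0$ formula \eqref{P} gives
\begin{align*}
q(s)&=\prod_k\Big(s\alpha-\sigma^2\sum_{j\in B_k}\partial_{w_j}\Big)
\det\Big(s\beta I+\sum_jw_jU_j\Big)\Big|_{w=0}\\
&=(s\alpha)^l\Big(\frac{\sigma^2}{s\alpha}\Big)^{n'}
\mu\Big(\frac{s^2\alpha\beta}{\sigma^2}\Big).
\end{align*}
Here $\mu$ is the polynomial from Theorem \ref{B} with $A_k=\sum_{j\in B_k}U_j$. So $q$ is
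good, and Lemma \ref{L1} provides $\xi_j\in\{0,1\}$ with
$$
\sum_{j\in B_k}\eta_j<\alpha\quad(k\leq l),\qquad
\sum_{k\leq l}\sum_{j\in B_k}\eta_jU_j\geq-\beta I.
$$
Now let $l\to\infty$ along a subsequence on which every $\xi_j$ is eventually constant.
The second inequality passes to the limit, as an inequality of quadratic forms, by
dominated convergence. Take $J:=\{j:\xi_j=1\}$.
\end{proof}

\section{Auxiliary results}

The Paley--Wiener space $PW_S$ consists of the functions
$f(x)=\int_SF(t)e^{2\pi itx}\,dt$, $F\in L^2(S)$, with the norm of $L^2(\R)$. The system
$E(\La)$ is a frame in $L^2(S)$ with bounds $A,B$ if and only if
\begin{equation}\label{samp}
A\|f\|^2\leq\sum_{\la\in\La}|f(\la)|^2\leq B\|f\|^2\qquad\forall f\in PW_S.
\end{equation}
This property is preserved by translations of $S$. A dilation of $S$, with the inverse
dilation of $\La$, preserves $A/|S|$, $B/|S|$ and $D^\pm(\La)/|S|$.

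Put $k_S(x):=\int_Se^{2\pi itx}dt$, and choose $\delta>0$ so that $|k_S|\geq|S|/2$ on
$[-\delta,\delta]$. As in [NOU2, Lemma 6], applying \eqref{samp} to the translates of
$k_S$ gives
\begin{equation}\label{local}
\#(\La\cap[x-\delta,x+\delta])\leq4B/|S|\qquad\forall x\in\R.
\end{equation}
Consequently, for every $g\in L^2(\R)$,
\begin{equation}\label{boundary}
\sum_{\la\in\La}\int_\R|1_\Omega(\la)-1_\Omega(x)|\,|g(\la-x)|^2dx=o(L),\qquad L\to\infty,
\end{equation}
uniformly over intervals $\Omega$ of length $L$. Indeed, for a given $y=\la-x$ only
$O(1+\min(|y|,L))$ points $\la$ contribute, and dominated convergence applies.

The following lemma is a variant of Lemmas 4 and 5 in [NOU2].

\begin{lemma}\label{L5}
Let $|S_k|=|S|=1$ and $|S_k\triangle S|\to0$. Let $E(\La_k)$ be a frame in $L^2(S_k)$ with
bounds $c_k\to c>0$ and $C_k\to C$. Suppose that $\La$ is a discrete set such that
$\sum_{\La_k}\varphi(\la)\to\sum_\La\varphi(\la)$ for every continuous $\varphi$ with
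compact support. Then $E(\La)$ is a frame in $L^2(S)$ with bounds $c$ and $C$.
\end{lemma}

\begin{proof}
The functions $k_{S_k}$ converge to $k_S$ uniformly. So, by \eqref{local}, the number of
points of $\La_k$ in a unit interval is bounded uniformly in $k$. Fix $T>0$. For
$g\in PW_{[-T,T]}$ we have
$$
\sum_{l\in\Z}\max_{[l,l+1]}|g|^2\leq\int_\R(|g|^2+2|gg'|)\leq(1+4\pi T)\|g\|^2.
$$
Let $f\in PW_{S\cap[-T,T]}$, and let $f_k$ be its orthogonal projection onto $PW_{S_k}$,
so that $\|f_k-f\|\to0$. The estimate above shows that
$\sum_{\La_k}|(f_k-f)(\la)|^2\to0$, and that the tails of the sums
$\sum_{\La_k}|f(\la)|^2$ are small uniformly in $k$. Hence
$\sum_{\La_k}|f_k(\la)|^2\to\sum_\La|f(\la)|^2$, and $f$ satisfies \eqref{samp} with $A=c$,
$B=C$.

Such functions $f$ are dense in $PW_S$, and convergence in $PW_S$ implies uniform
convergence. The upper inequality extends to $PW_S$ by Fatou's lemma, and then the lower
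one extends by continuity.
\end{proof}

The next lemma is essentially known, see [BV2, Section 6].

\begin{lemma}\label{L6}
Let $|S|=1$, let $E(\La)$ be a frame in $L^2(S)$ with upper bound $C$, and let
$\Phi:=\sum_\La e_\la e_\la^*$. Then, uniformly over intervals $\Omega$ of length
$L\to\infty$,
$$
\#(\La\cap\Omega)\leq CL+o(L),\qquad
\sum_{\la\in\La\cap\Omega}\|\Phi^{-1/2}e_\la\|^2=L+o(L).
$$
\end{lemma}

\begin{proof}
Let $Y$ be a bounded operator on $L^2(S)$, and put
$F(\la,x):=\langle e_\la,e_x\rangle\langle Ye_x,e_\la\rangle$. Then
$$
\int_\R F(\la,x)\,dx=\langle Ye_\la,e_\la\rangle,\qquad
\sum_{\la\in\La}F(\la,x)=\langle\Phi Ye_x,e_x\rangle.
$$
Consider the pairs $(\la,x)$ with exactly one entry in $\Omega$. On this set the first
factor $k_S(\la-x)$ of $F$ has squared $L^2$ norm $o(L)$, by \eqref{boundary}. The second
factor has squared norm $O(L)$, by Plancherel's theorem, \eqref{local} and the upper frame
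bound. The Cauchy--Schwarz inequality gives
$$
\sum_{\la\in\La\cap\Omega}\langle Ye_\la,e_\la\rangle
=\int_\Omega\langle\Phi Ye_x,e_x\rangle\,dx+o(L).
$$
It remains to take $Y=I$ and $Y=\Phi^{-1}$.
\end{proof}

\section{Proof of Theorem \ref{T1}}

If $\sqrt C-\sqrt c<2$ and $\epsilon$ is small, the inequalities in Theorem \ref{T2} are
incompatible. So that theorem shows that (i) implies (ii). Here we prove the converse.

We begin with the passage from matrices to unions of intervals, as in [NOU2, Lemma 7].

\begin{lemma}\label{L7}
Let $\mathcal I,v_j,h$ be as in \eqref{fourier}, and let $J\subset\Z/m\Z$ satisfy
$AI\leq\sum_{j\in J}V_j\leq BI$, $A>0$. Put
$$
S(\mathcal I):=\bigcup_{r\in\mathcal I}\Big[\frac rn,\frac{r+1}n\Big),\qquad
\La(J):=\{jh:\ j\in\Z,\ j\bmod m\in J\}.
$$
Then $E(\La(J))$ is a frame in $L^2(S(\mathcal I))$ with bounds $A,B$.
\end{lemma}

\begin{proof}
For $F\in L^2(S(\mathcal I))$ put $\mathbf F(t):=(F(t+r/n))_{r\in\mathcal I}$. Then
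$$
\langle F,e_{jh+kn}\rangle
=\sqrt n\int_0^{1/n}\langle\mathbf F(t),v_j\rangle e^{-2\pi i(jh+kn)t}\,dt.
$$
By Parseval's identity,
$\sum_{k\in\Z}|\langle F,e_{jh+kn}\rangle|^2=\int_0^{1/n}|\langle\mathbf F(t),v_j\rangle|^2dt$.
Now sum over $j\in J$.
\end{proof}

An arbitrary weak limit of the sets $\La(J)$ may have multiple points, and removing them
would spoil the lower bound. We avoid this by choosing the limit set first, with the help
of Lemmas \ref{L1} and \ref{L3}.

\begin{proof}[Proof that {\rm(ii)} implies {\rm(i)}]
We may assume that $|S|=1$. Put
$$
\gamma:=\sqrt{cC},\qquad\alpha:=C-\gamma,\qquad\beta:=\gamma-c.
$$
Then $\alpha\beta=\gamma(\sqrt C-\sqrt c)^2\geq4\gamma$.

For every $n$ choose a set $\mathcal I_n$ of $n$ integers so that
$|S(\mathcal I_n)\triangle S|\to0$ as $n\to\infty$. Let $m$ be a multiple of $n$ which
exceeds $n^2$ and the diameter of $\mathcal I_n$. Put $h:=n/m$ and $p:=1-e^{-\gamma h}$.
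Since $\sigma^2\leq p\leq\gamma h$, condition \eqref{fourier} is fulfilled. If $\xi$
satisfies \eqref{good} and $J=\{j:\xi_j=1\}$, then for large $n$ Lemma~\ref{L7} applies
with the bounds
\begin{equation}\label{bounds}
p/h-\beta\to c,\qquad p/h+\alpha\to C\qquad(n\to\infty).
\end{equation}

Let $k\geq0$ be an integer, let $\omega$ be a finite subset of $[-k,k)$, and let
$n\geq2k$. The interval $[-k,k)$ is the union of the cells $[jh,(j+1)h)$, $j\in W$, where
$W:=\{j:-k\leq jh<k\}$ can be regarded as a subset of $\Z/m\Z$. For $j\in W$ put $\xi_j=1$
if $\omega$ meets the $j$-th cell, and $\xi_j=0$ otherwise. With these values define
$$
Y_{k,n}(\omega):=X_W/q(1),\qquad Y_k(\omega):=\limsup_{n\to\infty}Y_{k,n}(\omega).
$$
By Lemma \ref{L2}, $Y_0(\emptyset)=1$. By Lemma \ref{L3},
\begin{equation}\label{dom}
0\leq Y_{k,n}(\omega)\leq\exp\big(\kappa(\#\omega+2k\gamma)\big).
\end{equation}

Let $\Pi$ be the Poisson process of intensity $\gamma$ on $[-k-1,-k)\cup[k,k+1)$. Almost
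surely it is a finite set of distinct points, and $\E e^{\kappa\#\Pi}<\infty$. For each
$n$ it meets the cells in these two intervals independently, with probability $p$. So,
for $n\geq2k+2$, Lemma \ref{L1} gives
$Y_{k,n}(\omega)\leq\E Y_{k+1,n}(\omega\cup\Pi)$. In view of \eqref{dom}, we may apply
Fatou's lemma for upper limits:
$$
Y_k(\omega)\leq\E Y_{k+1}(\omega\cup\Pi).
$$
Hence we can choose successively finite sets $\omega_k\subset[-k,k)$ such that
$Y_k(\omega_k)>0$ and $\omega_{k+1}\cap[-k,k)=\omega_k$. Their union $\La$ is discrete.

For every $k$ take $n\geq2k$ such that $Y_{k,n}(\omega_k)>0$, and so large that the points
of $\omega_k$ lie in different cells. By Lemma \ref{L1}, the corresponding values $\xi_j$,
$j\in W$, extend to a vector $\xi$ satisfying \eqref{good}. This gives a frame
$E(\La_k)$ in $L^2(S(\mathcal I_n))$ with the bounds \eqref{bounds}. The set
$\La_k\cap[-k,k)$ is obtained from $\La\cap[-k,k)$ by moving each point by less than
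$h<1/n$, and no two points merge. By Lemma \ref{L5}, $E(\La)$ is a frame in $L^2(S)$ with
bounds $c$ and $C$.
\end{proof}

\section{Proof of Theorem \ref{T2}}

We construct $S$ from many pieces which can be moved independently of each other by
translating the whole set. A related use of translations appears in [KNO]. Any frame in
$L^2(S)$ then produces a matrix with independent random blocks. We show that its spectrum
is spread at least as widely as in the Marchenko--Pastur law.

Fix $c$ and $C$, and let $N$ be a large integer. The symbols $O$, $o$ and $\lesssim$ now
refer to $N\to\infty$. They may depend on $c,C$ and on parameters declared fixed, but not
on $\La$. By $\|\cdot\|_p$ we denote the Schatten norms, and by $\{x\}$ the fractional
part of $x$.

\subsection*{The set}
Let $K$ be the product of $N$ distinct primes $p_1,\dots,p_N\geq N^3$. The letters $a,b$
will run over $\{0,\dots,K-1\}$. Put $\omega_a:=N^{3a+3}$ and
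\begin{align*}
S_1&:=\bigcup_a\big\{t\in[a,a+1+N^{-1}]:\ \{\omega_at\}\leq N^{-1}+N^{-2}\big\},\\
S_2&:=\bigcup\big\{[j,j+1]:\ 0\leq j<2K,\ p_i\text{ divides }j\text{ for some }i\big\}.
\end{align*}
Then $K/N\leq|S_1|\leq(1+N^{-1})^2K/N$ and $|S_2|\leq2K/N^2$. We set
$S:=(S_1\cup S_2)+[0,\delta_0]$, where $\delta_0>0$ is so small that $|S|=(1+o(1))K/N$.
For $\theta\in\R/\Z$ put
$$
F_a(\theta):=\big\{t\in[a,a+1):\ \{\omega_at+\theta\}<N^{-1}\big\}.
$$
We need two properties.

\smallskip
(a) \emph{For any $\theta_0,\dots,\theta_{K-1}$, a translate of $\bigcup_aF_a(\theta_a)$
lies in $S_1$.}

Indeed, every interval of length at least $2/\omega_a$ contains a closed interval of
length $N^{-2}/\omega_a\geq2/\omega_{a+1}$ on which $\{\omega_a\tau-\theta_a\}\leq N^{-2}$.
Starting from $[0,1/N]$, we find a number $\tau$ satisfying all these inequalities. We
translate by $\tau$.

\smallskip
(b) \emph{For any $a_1,\dots,a_N$, a translate of $\bigcup_i[a_i,a_i+1)$ lies in $S_2$.}

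Here we translate by the integer $\tau\in[0,K)$ for which $p_i$ divides $a_i+\tau$ for all
$i$. (Small sets containing translates of all $N$-point sets are studied in [ABS].)

\subsection*{The random matrix}
Suppose that $E(\La)$ is a frame in $L^2(S)$ with bounds $c|S|$ and $C|S|$. Let $D$ be
either of the numbers $D^\pm(\La)$, which are finite by \eqref{local}. Take
$g\in PW_{[0,\delta_0]}$ with $\|g\|=1$. For an interval $\Omega$ of length $L$ put
$$
m:=\#(\La\cap\Omega),\qquad w(\la):=\int_\Omega|g(\la-x)|^2dx.
$$
By \eqref{boundary}, we can choose $\Omega$ so that $L$ is a multiple of $N\omega_{K-1}$
and
\begin{equation}\label{window}
|m-DL|\leq L,\qquad\sum_{\la\in\La}|w(\la)-1_\Omega(\la)|\leq L.
\end{equation}
From now on the letters $t,\tau$ denote elements of $L^{-1}\Z$. Define
$\phi_t\in\ell^2(\La)$ by
$$
\phi_t(\la):=\Big(\frac{w(\la)}{L|S|}\Big)^{1/2}e^{2\pi it\la}.
$$
If a set $F\subset L^{-1}\Z$ has a translate in $S_1\cup S_2$, then for all coefficients
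$x_t$
\begin{equation}\label{riesz}
c\sum_{t\in F}|x_t|^2\leq\Big\|\sum_{t\in F}x_t\phi_t\Big\|^2\leq C\sum_{t\in F}|x_t|^2.
\end{equation}
To see this, apply \eqref{samp} to the function $g(\cdot-x)\sum x_te_t$, whose spectrum
lies in a translate of $S$. Then integrate over $x\in\Omega$, using that the $e_t$ are
orthogonal on every interval of length $L$.

Put $n:=KL/N$, so that $L=o(n)$. The number $d:=\|\phi_t\|^2$ does not depend on $t$ and
lies in $[c,C]$. By \eqref{window},
\begin{equation}\label{d}
D/|S|=d+o(1),\qquad m=(d+o(1))n.
\end{equation}
So it suffices to prove that
\begin{equation}\label{goal}
\sqrt c+1-o(1)\leq\sqrt d\leq\sqrt C-1+o(1).
\end{equation}

Let $\theta_a$ be independent and uniformly distributed on $\R/\Z$. Let $\widetilde T_a$ be
the matrix with columns $\phi_t$, $t\in[a,a+1)$, and let $T_a$ be its submatrix with
$t\in F_a(\theta_a)$. The latter has exactly $L/N$ columns, and each column of
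$\widetilde T_a$ is chosen with probability $1/N$. The matrix $T:=(T_0,\dots,T_{K-1})$ has
$n$ columns. Put
$$
G_a:=T_aT_a^*,\qquad G:=\sum_aG_a,\qquad G_{(a)}:=G-G_a,\qquad
\Gamma_a:=\widetilde T_a\widetilde T_a^*=N\,\E G_a.
$$
By (a), (b) and \eqref{riesz}, we have $cI\leq T^*T\leq CI$ for every outcome, and
\begin{equation}\label{rip}
\sum_a\Gamma_a\leq CNI,\qquad
\sum_{a\in\mathcal A}\Gamma_a\leq CI\quad\text{whenever }\#\mathcal A\leq N.
\end{equation}
Let $M_\tau$ be the multiplication by $e^{2\pi i\tau\la}$ on $\ell^2(\La)$. Thus
$M_\tau\phi_t=\phi_{t+\tau}$.

\begin{lemma}\label{L8}
Let $A$ be a non-random operator on $\ell^2(\La)$ such that
\begin{equation}\label{regular}
\|A\|\lesssim1,\qquad\|M_\tau AM_\tau^*-A\|_2^2\lesssim n\min(1,|\tau|)\quad\forall\tau.
\end{equation}
Then $\sum_{a\ne b}\E\|T_a^*AT_b\|_4^4=o(n)$.
\end{lemma}

\begin{proof}
Let $|x|_L$ be the distance from $x$ to $L\Z$, and let $\rho:=N^{1/4}$. We have
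$$
(1-|x|_L/\rho)_+=\sum_\tau\kappa_\tau e^{2\pi i\tau x},\qquad
\kappa_\tau=\frac{\sin^2\pi\rho\tau}{\pi^2L\rho\tau^2},\qquad\sum_\tau\kappa_\tau=1.
$$
Put $A':=\sum\kappa_\tau M_\tau AM_\tau^*$. Then $\|A'\|\lesssim1$, and the entry
$A'_{\la\la'}$ vanishes when $|\la-\la'|_L\geq\rho$. The sum of $\kappa_\tau$ over
$|\tau|>\rho^{-1/2}$ is $O(\rho^{-1/2})$. So \eqref{regular} and convexity give
$\|A-A'\|_2^2\lesssim n\rho^{-1/2}$, and therefore
$$
\sum_{a,b}\|T_a^*(A-A')T_b\|_4^4\lesssim\|T^*(A-A')T\|_2^2=o(n).
$$

It remains to treat $A'$. For an orthogonal projection $\Pi$ and a matrix $Z$ we have
$\|\Pi Z\|_4^4\leq\tr\Pi(ZZ^*)^2$. Applying this to the random choice of rows, and then to
the independent choice of columns, we get
\begin{equation}\label{thin}
\E\|T_a^*A'T_b\|_4^4\leq N^{-2}\|\widetilde T_a^*A'\widetilde T_b\|_4^4,\qquad a\ne b.
\end{equation}

For $x\in\R/L\Z$ let $\psi_{a,x}\in\ell^2(\La)$ be equal to $\sqrt L\,\phi_a(\la)$ if
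$|\la-x|_L\leq1/4$, and to zero otherwise. Define
$\Psi_a:L^2(\R/L\Z)\to\ell^2(\La)$ by $\Psi_af:=\int f(x)\psi_{a,x}\,dx$. It takes the
orthonormal functions $L^{-1/2}e_\tau$ to
$\frac{\sin(\pi\tau/2)}{\pi\tau}\phi_{a+\tau}$, and this factor is at least $1/\pi$ for
$0\leq\tau<1$. Hence
$\|\widetilde T_a^*A'\widetilde T_b\|_4\leq\pi^2\|\Psi_a^*A'\Psi_b\|_4$. The operator
$\Psi_a^*A'\Psi_b$ has the kernel $k_{ab}(x,y)=\langle A'\psi_{b,y},\psi_{a,x}\rangle$,
which vanishes for $|x-y|_L>\rho+1$. The fourth power of its Schatten norm is the integral
of a product of four values of $k_{ab}$ or $\overline{k_{ab}}$. By the inequality of the
arithmetic and geometric means,
\begin{equation}\label{kernel}
\|\widetilde T_a^*A'\widetilde T_b\|_4^4\lesssim\rho^2\iint|k_{ab}(x,y)|^4\,dx\,dy.
\end{equation}

The function $\Delta(u):=L^{-1}\sum_{0\leq\tau<1}e^{2\pi i\tau u}$ satisfies
$|\Delta(u)|\geq1/2$ for $|u|_L\leq1/4$. The vector $\sqrt L\,\Delta(\cdot-y)\phi_b$ is the
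image of a unit vector under $\widetilde T_b$. It follows that
$\psi_{b,y}\psi_{b,y}^*\leq Y_y\Gamma_bY_y^*$, where $Y_y$ is a multiplication operator of
norm at most $2$ which does not depend on $b$. By \eqref{rip},
$\|\psi_{a,x}\|\lesssim1$. Moreover, for fixed $a,x,y$, the numbers $|k_{ab}(x,y)|^2$ have
sum $O(N)$, and the $N$ largest of them have sum $O(1)$. So each of the others is
$O(1/N)$, and
$$
\sum_b|k_{ab}(x,y)|^4\lesssim1.
$$
Together with \eqref{thin} and \eqref{kernel}, this gives
$$
\sum_{a\ne b}\E\|T_a^*A'T_b\|_4^4\lesssim N^{-2}\rho^3KL=nN^{-1/4}.\qedhere
$$
\end{proof}

In the next lemma all crossing terms in a moment expansion are controlled by the simplest
one. This principle is familiar from [BBH]. The decoupling by auxiliary signs is in the
spirit of [P].

\begin{lemma}\label{L9}
For every fixed $k$,
$$
\sum_a\E\big\|T_a^*\big(G_{(a)}^k-\E G_{(a)}^k\big)T_a\big\|_2^2=o(n).
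$$
\end{lemma}

\begin{proof}
Let primes refer to an independent copy of $(\theta_a)$. The sum equals
$$
\sum_a\Big(\E\tr G_aG_{(a)}^kG_aG_{(a)}^k-\E\tr G_aG_{(a)}^kG_a(G'_{(a)})^k\Big).
$$
Expand the powers. The terms in which the two powers have no index in common cancel. We
group the other terms according to the partition $\mathcal P$ of the $2k+2$ positions into
blocks carrying equal indices. Each of these terms contains a pattern
$a\dots b\dots a\dots b$ with $a\ne b$. It suffices to show that for each such
$\mathcal P$ the sum of the corresponding expected traces is $o(n)$. Some positions may be
primed; this does not affect the argument, and we omit the primes.

\emph{Step 1.} Colour each of the numbers $0,\dots,K-1$, independently and uniformly, by a
block of $\mathcal P$. Let $\mathcal A_B$ be the set of numbers of colour $B$. The sum over
all assignments of distinct indices to the blocks is $(\#\mathcal P)^{\#\mathcal P}$ times
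the average of the sum in which the index of each block $B$ runs freely over
$\mathcal A_B$. So it is enough to estimate the latter sum, uniformly over disjoint sets
$\mathcal A_B$.

\emph{Step 2.} Call a pair of positions $i<j$ from one block crossed if another block has
elements both inside and outside $[i,j]$. Crossed pairs exist. Take one with $j-i$
minimal, and let $B_1$ be its block. Let $i'$ be the first position in $(i,j)$ whose block
differs from $B_1$ and is not contained in $(i,j)$. Call this block $B_2$. Then the
positions strictly between $i$ and $i'$ form a union of blocks. Indeed, let $i<x<i'$. If
$x\in B_1$, then $x,j$ would be a shorter crossed pair. So the block of $x$ lies in
$(i,j)$. If it contained some $y>i'$, then $x,y$ would be a shorter crossed pair.

\emph{Step 3.} For each block $B\ne B_1,B_2$ and each $a\in\mathcal A_B$, choose
independently a vector of signs $(\varepsilon_{a,x})_{x\in B}$, uniformly among those with
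product $1$. The product over a nonempty proper subset of $B$ has mean zero. Hence summing
over the index of $B$ amounts to placing the operator
$$
Z_x:=\sum_{a\in\mathcal A_B}\varepsilon_{a,x}G_a,\qquad\|Z_x\|\leq C,
$$
at each position $x\in B$ and averaging over the signs. By Step 2, the product
$Z_{i+1}\cdots Z_{i'-1}$ is independent of all the other factors. We replace it by its
expectation $A$.

Let us check \eqref{regular}. This is trivial if the product is empty. Otherwise
$\|A\|\lesssim1$ and $\|A\|_1\lesssim n$, which settles the case $|\tau|\geq1$. Let
$|\tau|<1$. The sets $F_a(\theta_a)+\tau$ and $F_a(\theta_a-\omega_a\tau)$ differ only
within two intervals of length $|\tau|$, and on average by $2L|\tau|/N$ points of
$L^{-1}\Z$. Therefore
$$
\sum_a\E\|M_\tau G_a(\theta_a)M_\tau^*-G_a(\theta_a-\omega_a\tau)\|_1\leq2Cn|\tau|.
$$
The family $(\theta_a-\omega_a\tau)$ has the same distribution as $(\theta_a)$. Replacing
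the factors one at a time, we get $\|M_\tau AM_\tau^*-A\|_1\lesssim n|\tau|$, and
\eqref{regular} follows.

\emph{Step 4.} We are left with a sum over $a\in\mathcal A_{B_1}$ and
$b\in\mathcal A_{B_2}$. Write $G_a=T_aT_a^*$ and $G_b=T_bT_b^*$. Each term becomes the
expected trace of a product of factors $T_e^*UT_f$, where $e,f\in\{a,b\}$,
$\|U\|\lesssim1$, and $U$ does not depend on the indices $a,b$. Since $B_1$ and $B_2$
cross, at least four factors have $e\ne f$, and one of them is $T_a^*AT_b$. Each of these
factors satisfies
$$
\sum_{a,b}\|T_e^*UT_f\|_4^4\lesssim\|T^*UT\|_2^2\lesssim n.
$$
Apply H\"older's inequality, with exponent $4$ for four such factors and the operator norm
for the rest. The sum is
$$
\lesssim n^{3/4}\Big(\sum_{a\ne b}\E\|T_a^*AT_b\|_4^4\Big)^{1/4},
$$
which is $o(n)$ by Lemma \ref{L8}.
\end{proof}

Now fix $z\in(0,c)\cup(C,\infty)$, and put
$$
R:=z(zI-G)^{-1},\qquad R_a:=z(zI-G_{(a)})^{-1},\qquad\bar R:=\E R.
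$$
The spectra of $G$ and $G_{(a)}$ lie in $\{0\}\cup[c,C]$, so these operators have norm
$O(1)$. We derive an equation for $\bar R$ by removing one block at a time, as is usual in
proofs of the Marchenko--Pastur law.

\begin{lemma}\label{L10}
There is a finitely supported positive measure $\mu$ on $\ell^2(\La)$ such that
$\int d\mu=n$, $\int\|v\|^2d\mu(v)=dn$, and
$$
\Big\|\bar R-I-\bar R\int\frac{vv^*}{s(v)}\,d\mu(v)\Big\|_1=o(n),\qquad
s(v):=z-\langle\bar Rv,v\rangle.
$$
On the support of $\mu$, the number $s(v)$ is nonzero and has the sign of $z-c$.
\end{lemma}

\begin{proof}
The matrix $\Sigma_a:=zI-T_a^*R_aT_a$ is a Schur complement in $zI-T^*T$: its inverse is
the $a$-th diagonal block of $(zI-T^*T)^{-1}$. So its spectrum lies in the interval
$[z-C,z-c]$, which does not contain zero. From $R^{-1}=R_a^{-1}-G_a/z$ we get
$RT_a=zR_aT_a\Sigma_a^{-1}$. Since $R-R_a=RG_aR_a/z$ and $R-I=RG/z$, this gives
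\begin{equation}\label{res}
R-R_a=R_aT_a\Sigma_a^{-1}T_a^*R_a,\qquad R-I=\sum_aR_aT_a\Sigma_a^{-1}T_a^*.
\end{equation}
Now $R_a$ and $T_a$ are independent, and $\|\E G_a\|\leq C/N$ by \eqref{rip}. Hence
\begin{equation}\label{close}
\|\bar R-\E R_a\|\lesssim\|\E R_aG_aR_a\|\lesssim1/N.
\end{equation}

Put $\bar\Sigma_a:=zI-T_a^*\bar RT_a$. It differs from $\E(\Sigma_a\mid\theta_a)$ by
$O(1/N)$ in norm. So its eigenvalues have the sign of $z-c$ and are bounded away from zero.
The function $z/(z-x)$ can be uniformly approximated by polynomials on $\{0\}\cup[c,C]$.
Therefore Lemma \ref{L9} and \eqref{close} give
$\sum_a\E\|\Sigma_a-\bar\Sigma_a\|_2^2=o(n)$. The sizes of these matrices add up to $n$,
so by the Cauchy--Schwarz inequality
$$
\sum_a\E\|\Sigma_a^{-1}-\bar\Sigma_a^{-1}\|_1=o(n).
$$
Take the expectation of the second identity in \eqref{res} and replace $\Sigma_a$ by
$\bar\Sigma_a$. Using independence and \eqref{close} once more, we obtain
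$$
\Big\|\bar R-I-\bar R\sum_a\E T_a\bar\Sigma_a^{-1}T_a^*\Big\|_1=o(n).
$$
For each $a$, and each of the finitely many values of $T_a$, choose an orthonormal
eigenbasis of $\bar\Sigma_a$. For every vector $e$ of this basis, put at $v=T_ae$ a mass
equal to the probability of that value of $T_a$. The eigenvalue of $e$ is $s(v)$, so the
resulting measure $\mu$ has the required properties.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Below, $\pm$ is the sign of $z-c$. The operator $X:=\pm(\bar R-I)$ has finite rank, and
$0\leq X\lesssim\E G$. Let $\{f_i\}$ be an orthonormal basis of eigenvectors of $\bar R$,
with eigenvalues $r_i$. On the support of $\mu$ put
$$
y(v):=\frac{\langle\bar Rv,v\rangle}{|s(v)|}.\qquad\text{Then}\quad y>0,\quad
y\pm1=\frac z{|s(v)|}.
$$
Let $\nu$ be the measure on the pairs $(v,i)$ with $r_i>0$ which gives to $(v,i)$ the mass
$r_i|\langle v,f_i\rangle|^2\mu(\{v\})/|s(v)|$. We regard $r=r_i$ and $y=y(v)$ as functions
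of the pair. By definition,
\begin{equation}\label{two}
\int\frac{d\nu}y\geq n,\qquad\int\frac{d\nu}{r(y\pm1)}\leq\frac{dn}z.
\end{equation}
If $z>C$, then all $r_i\geq1$, and both relations are equalities.

Fix $\delta>0$. By Lemma \ref{L10},
$$
\int\frac{d\nu}{|r-1|+\delta}\leq\tr X(X+\delta I)^{-1}+o(n).
$$
Compute this trace in the standard basis of $\ell^2(\La)$. The $m$ diagonal entries with
$\la\in\Omega$ are at most $1$. Each of the others is at most
$X_{\la\la}/\delta\lesssim\E G_{\la\la}\leq w(\la)$. By \eqref{window} and \eqref{d},
\begin{equation}\label{third}
\int\frac{d\nu}{|r-1|+\delta}\leq(d+o(1))n.
\end{equation}

For positive functions $\varphi$ put $[\varphi]:=(\int\varphi^{-2}d\nu)^{-1/2}$. This
quantity is increasing in $\varphi$, and $[\varphi]+[\psi]\leq[\varphi+\psi]$ by
Minkowski's inequality for the exponent $-2$.

If $z<c$, then $0<r\leq1$, and by the Cauchy--Schwarz inequality
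$$
\sqrt{r(y-1)}+\sqrt{1-r+\delta}\leq\sqrt{(1+\delta)y}.
$$
Apply $[\,\cdot\,]$, use \eqref{two} and \eqref{third}, and multiply by $\sqrt{dn}$. We get
$$
\sqrt z+1\leq\sqrt{(1+\delta)d}+o(1).
$$
If $z>C$, then $r\geq1$, and
$$
\sqrt y+\sqrt{r-1+\delta}\leq\sqrt{(r+\delta)(y+1)}\leq\sqrt{(1+\delta)r(y+1)}.
$$
In the same way this gives
$$
\sqrt d+1\leq\sqrt{(1+\delta)z}+o(1).
$$
Since $\delta$ is arbitrary, and $z$ can be fixed arbitrarily close to $c$ or to $C$, we
arrive at \eqref{goal}. In view of \eqref{d}, the set $S$ has the required property for
all large $N$.
\end{proof}

\section{Proof of Theorem \ref{T3}}

We may assume that $|S|=1$. By Theorem \ref{T1}, there is a frame $E(\La_0)$ in $L^2(S)$
with bounds $(\sqrt C-2)^2$ and $C$. Put $\Phi:=\sum_{\La_0}e_\la e_\la^*$ and
$u_\la:=\Phi^{-1/2}e_\la$, so that $\sum u_\la u_\la^*=I$. Split $\La_0$ into the blocks
$\La_0\cap[kL,(k+1)L)$, $k\in\Z$. By Lemma \ref{L6}, as $L\to\infty$, each block has at
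most $CL+o(L)$ points, and we may take $\rho=L+o(L)$ in Lemma \ref{L4}. Choose
$$
p:=\frac{d-\sqrt d}C,\qquad\beta:=\frac p{\sqrt d},\qquad
\alpha:=\Big(1-\frac p2\Big)\sqrt d\,L.
$$
Then $0<p<1$, and for large $L$
$$
\alpha\beta=p(1-p/2)L>p(1-p)(1+\sqrt\rho)^2.
$$
Let $\La\subset\La_0$ be the set given by Lemma \ref{L4}. For large $L$, it has at most
$$
pCL+o(L)+\alpha=\big(d-p\sqrt d/2+o(1)\big)L\leq dL
$$
points in each block. So $D^+(\La)\leq d$. Finally, $p-\beta=(\sqrt d-1)^2/C$, and hence
$$
\frac{(\sqrt d-1)^2}C(\sqrt C-2)^2I\leq(p-\beta)\Phi
\leq\sum_{\la\in\La}e_\la e_\la^*\leq\Phi\leq CI.
$$
These are the required frame bounds. \qed

\section{References}

\noindent [AS] E. Akbas, S. Sra. Boolean small-ball inequalities for discrepancy theory.
arXiv:2609.20785.

\medskip\noindent [ABS] N. Alon, B. Bukh, B. Sudakov. Discrete Kakeya-type problems and
small bases. Israel J. Math. 174 (2009), 285--301.

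\medskip\noindent [BBH] A. S. Bandeira, M. T. Boedihardjo, R. van Handel. Matrix
concentration inequalities and free probability. Invent. Math. 234 (2023), 419--487.

\medskip\noindent [BSS] J. Batson, D. A. Spielman, N. Srivastava. Twice-Ramanujan
sparsifiers. SIAM Rev. 56 (2014), 315--334.

\medskip\noindent [Bo] M. Bownik. Selector form of Weaver's conjecture and frame
sparsification. arXiv:2405.18235.

\medskip\noindent [BCMS] M. Bownik, P. Casazza, A. W. Marcus, D. Speegle. Improved bounds
in Weaver and Feichtinger conjectures. J. Reine Angew. Math. 749 (2019), 267--293.

\medskip\noindent [BV1] M. Bownik, J. T. van Velthoven. On exponential frames near the
critical density. arXiv:2411.19562.

\medskip\noindent [BV2] M. Bownik, J. T. van Velthoven. Frame redundancy and Beurling
density. arXiv:2509.11887.

\medskip\noindent [Br] P. Br\"and\'en. Polynomials with the half-plane property and
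matroid theory. Adv. Math. 216 (2007), 302--320.

\medskip\noindent [EV] U. Enstad, J. T. van Velthoven. Exponential frames and Riesz
sequences at the critical density. arXiv:2511.20438.

\medskip\noindent [KNO] G. Kozma, S. Nitzan, A. Olevskii. A set with no Riesz basis of
exponentials. Rev. Mat. Iberoam. 39 (2023), 2007--2016.

\medskip\noindent [KLS] R. Kyng, K. Luh, Z. Song. Four deviations suffice for rank 1
matrices. Adv. Math. 375 (2020), 107366.

\medskip\noindent [L] H. J. Landau. Necessary density conditions for sampling and
interpolation of certain entire functions. Acta Math. 117 (1967), 37--52.

\medskip\noindent [MP] V. A. Marchenko, L. A. Pastur. Distribution of eigenvalues for some
sets of random matrices. Mat. Sb. 72 (1967), 507--536.

\medskip\noindent [MSS] A. W. Marcus, D. A. Spielman, N. Srivastava. Interlacing families
II: Mixed characteristic polynomials and the Kadison--Singer problem. Ann. of Math. 182
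(2015), 327--350.

\medskip\noindent [NOU1] S. Nitzan, A. Olevskii, A. Ulanovskii. A few remarks on sampling
of signals with small spectrum. Proc. Steklov Inst. Math. 280 (2013), 240--247.

\medskip\noindent [NOU2] S. Nitzan, A. Olevskii, A. Ulanovskii. Exponential frames on
unbounded sets. Proc. Amer. Math. Soc. 144 (2016), 109--118. arXiv:1410.5693.

\medskip\noindent [P] G. Pisier. An inequality for $p$-orthogonal sums in non-commutative
$L_p$. Illinois J. Math. 44 (2000), 901--923.

\medskip\noindent [XXZ] J. Xie, Z. Xu, Z. Zhu. Upper and lower bounds for matrix
discrepancy. arXiv:2006.12083.

\end{document}
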